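\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\et}{\bm{e}_{\rm t}}
\newcommand{\Id}{{\bf I}}
\newcommand{\tp}{^{\rm T}}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
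\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}
\title[A half-space approach to an immersed filament]{A half-space approach to the
evolution of an immersed filament in 3D Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ohm's local well-posedness theorem for a closed, extensible
filament of radius $\epsilon$ coupled to 3D Stokes flow by the slender body
Neumann-to-Dirichlet map. By transplanting the explicit half-space flow to the filament
surface, we show that the inverse of this map is
$\pi\epsilon(3\Id+\et\otimes\et)\abs{\p_s}$ plus a smoother remainder, where $\et$ is the
unit tangent. No remainder of top order appears, so no dependence on $\epsilon$ has to be
tracked, and uniformity in the curve follows from compactness. The evolution is then solved
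by a contraction argument, with an explicit threshold for $\epsilon$.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction}\label{sec:intro}
Flagella, cilia and cytoskeletal fibers are long, thin and elastic, and they move at
negligible Reynolds number. Such a fiber is usually modeled by its centerline, whose
velocity is obtained by applying a linear operator $\mc L_\epsilon$ to the elastic force
density. Here $\epsilon$ is the fiber radius. In resistive force theory $\mc L_\epsilon$ is
multiplication by a matrix, and the resulting evolution is well understood
\cite{swimming,rods}. Nonlocal slender body theory retains more of the hydrodynamics, but
its spectrum changes sign at wavenumbers of order $1/\epsilon$ \cite{gotz,inverse}. The
\emph{slender body Neumann-to-Dirichlet (NtD) map} of Mori, Ohm and Spirn
\cite{closed_loop} does not have this defect. It is defined through a boundary value problem
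for the Stokes equations outside the fiber.

Ohm \cite{ohm} proved local well-posedness for an extensible filament driven by this map.
The proof compares the curved filament with a straight cylinder, as was done for the Laplace
equation in \cite{laplace}. It requires bounds for multipliers built from Bessel functions,
expansions of the single layer, double layer and hypersingular kernels, and a Campanato
argument for the NtD map. Some of the remainders have the same order as the main term, and
they must be shown to be small in $\epsilon$. The later treatment of the inextensible problem
\cite{inextensible} takes this decomposition as an input, while \cite{model} replaces the NtD
map by a model operator. We know of no other proof.

Here we compare with a half-space instead. At fixed $\epsilon$, data of high frequency see
only the tangent plane to the filament surface. Since the data depend on arclength alone, the
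half-space flow is a two-term expression in one holomorphic function. We use this expression
as an approximate solution and remove the error by classical regularity theory for the Stokes
Dirichlet problem. The curvature cancels exactly from the leading term of the force on each
cross section, so every remainder is smoother than the main term. Consequently all estimates
may be qualitative: the NtD map is obtained from the Fredholm alternative, and uniform
constants from the Arzel\`a--Ascoli theorem. No result of \cite{ohm} is used.

The individual tools are not new. The half-space formula is a form of the Goursat
representation of planar Stokes flow \cite{langlois}. Approximate solutions and smoothed
boundary coordinates are standard for the Dirichlet-to-Neumann operator of water waves
\cite{lannes,alazard}. Extracting a principal part and closing in H\"older spaces is the
strategy of \cite{peskin} for the Peskin problem and of \cite{ohm}, and our fixed point
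argument follows the outline of the latter.

\subsection{Geometry}\label{subsec:geometry}
Let $\T=\R/\Z$, with distance $\abs{s-s'}$. We write $\norm{\cdot}_{k,\alpha}$ for the norm
of $C^{k,\alpha}=C^{k,\alpha}(\T)$. For a closed curve $\X:\T\to\R^3$, set
\[
\abs{\X}_\star=\inf_{s\ne s'}\frac{\abs{\X(s)-\X(s')}}{\abs{s-s'}}\,,\qquad
\kappa_*=\norm{\X_{ss}}_{L^\infty}\,.
\]
Given $\epsilon>0$ and $0<\gamma<1$, we work in the following set, equipped with the
$C^{2,\gamma}$ metric:
\begin{equation}\label{eq:class}
\mc X^\gamma=\big\{\X\in C^{2,\gamma}\;:\;\abs{\X_s}=1\,,\
4\epsilon\kappa_*\le\abs{\X}_\star\big\}\,.
\end{equation}
For $\X\in\mc X^\gamma$ the closed normal discs of radius $\epsilon$ are disjoint. Indeed,
suppose that $\bx$ lies in the discs at $s\ne s'$. Then
$\abs{s-s'}\le2\epsilon/\abs{\X}_\star$, so $\abs{\X-\bx}\le3\epsilon/\abs{\X}_\star$ on the
shorter arc from $s$ to $s'$. On this arc $\frac12\abs{\X-\bx}^2$ has second derivative at
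least $\frac14$, although its first derivative vanishes at both ends. The union of the discs
is the filament. We denote its surface by $\Gamma$ and its exterior by $\Omega$.

Let $\et=\X_s$. The curves $\pm\et$ on the unit sphere have length at most $\kappa_*$, so
their $\delta$-neighborhoods have area $O(\delta\kappa_*+\delta^2)$. Hence there is a unit
vector $\bm a$ with $\abs{\bm a\times\et}\ge c(\kappa_*)>0$. Define
\begin{equation}\label{eq:frame}
\be_{\rm n_1}=\frac{\bm a\times\et}{\abs{\bm a\times\et}}\,,\qquad
\be_{\rm n_2}=\et\times\be_{\rm n_1}\,,\qquad
\Phi=(\be_{\rm n_1},\be_{\rm n_2},\et)\in SO(3)\,.
\end{equation}
This frame is periodic and as regular as $\et$. For nearby curves we use the same $\bm a$.
With $\be_r=\cos\theta\,\be_{\rm n_1}+\sin\theta\,\be_{\rm n_2}$ and
$\be_\theta=\p_\theta\be_r$, the surface $\Gamma$ has the $C^{1,\gamma}$ parameterization
$\bx(s,\theta)=\X(s)+\epsilon\be_r(s,\theta)$, and
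\begin{equation}\label{eq:surface}
\bx_s=h\,\et+\epsilon\kappa_3\be_\theta\,,\qquad \bx_\theta=\epsilon\be_\theta\,,\qquad
h=1-\epsilon\X_{ss}\cdot\be_r\ge\tfrac34\,,
\end{equation}
where $\kappa_3=\p_s\be_{\rm n_1}\cdot\be_{\rm n_2}$. Thus $\be_r$ is the unit normal
pointing into the fluid, and $dS=\epsilon h\,d\theta\,ds$.

\subsection{Slender body Neumann-to-Dirichlet map}\label{subsec:NtD}
Let $\bm\sigma[\bu,p]=\nabla\bu+\nabla\bu\tp-p\Id$, where $(\nabla\bu)_{ij}=\p_ju_i$. Let
$D^{1,2}(\Omega)$ be the space of $\bu\in L^6(\Omega)$ with $\nabla\bu\in L^2(\Omega)$. A
pair $(\bu,p)$ has \emph{finite energy} if it lies in $D^{1,2}(\Omega)\times L^2(\Omega)$.
Given a force density $\bff(s)$, the slender body boundary value problem \cite{closed_loop}
asks for a finite energy pair with
\begin{equation}\label{eq:BVP}
\begin{gathered}
-\Delta\bu+\nabla p=0\,,\quad\div\bu=0\quad\text{in }\Omega\,,\\
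\bu|_\Gamma=\bv(s)\ \text{ for some }\bv\,,\qquad
-\int_0^{2\pi}\bm\sigma[\bu,p]\be_r\,\epsilon h\,d\theta=\bff(s)\,.
\end{gathered}
\end{equation}
Stress and sign are normalized as in the weak formulation used in \cite{ohm}, which reads
\begin{equation}\label{eq:weak}
\int_\Omega\bm\sigma[\bu,p]:\nabla\bm\xi\,d\bx=\int_\T\bff\cdot\bm\xi\,ds
\qquad\text{for all }\bm\xi\in D^{1,2}(\Omega)\text{ with }\bm\xi|_\Gamma=\bm\xi(s)\,.
\end{equation}
The velocity is unique: if $\bff=0$, then taking $\bm\xi=\bu$ shows that $\bu$ is a rigid
motion in $L^6(\Omega)$, so $\bu=0$. The NtD map is $\mc L_\epsilon(\X):\bff\mapsto\bv$. The
\emph{Dirichlet-to-Neumann (DtN) map} $\mc N_\epsilon(\X):\bv\mapsto\bff$ is defined by
solving the Dirichlet problem with data $\bv$ and evaluating the integral in \eqref{eq:BVP}.

\subsubsection{Evolution problem and theorem statement}
Let $\Y(\sigma)$, $\sigma\in\T$, be a closed curve in a material parameterization. Its length
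$\lambda$ and its unit-length, unit-speed rescaling $\bZ[\Y]$ are given by
\[
\lambda=\int_\T\abs{\Y_\sigma}\,d\sigma\,,\qquad
\psi(\sigma)=\frac1\lambda\int_0^\sigma\abs{\Y_\sigma}\,,\qquad
\bZ[\Y]=\lambda^{-1}\,\Y\circ\psi^{-1}\,.
\]
The evolution studied in \cite{ohm} is
\begin{equation}\label{eq:evolution}
\p_t\Y=-\lambda^{-1}\mc L_\epsilon(\bZ[\Y])\big[\p_\sigma^4\Y\big]\,,\qquad
\Y(\cdot,0)=\Y^{\rm in}\,.
\end{equation}
As there, the input and output of $\mc L_\epsilon$ are simply functions on $\T$ and are not
composed with $\psi$. For a solution we require only that the right side be defined for
almost every $t$, that it be integrable, and that \eqref{eq:evolution} hold after integration
in time. We prove the following, which is \cite[Theorem 1.2]{ohm} with an explicit
$\epsilon_0$.

\begin{theorem}[Local well-posedness]\label{thm:main}
Let $0<\alpha<1$, and let $\Y^{\rm in}$ satisfy $\abs{\p_\sigma\Y^{\rm in}}=1$,
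$\norm{\Y^{\rm in}}_{4,\alpha}\le M$ and $\abs{\Y^{\rm in}}_\star\ge c_\Gamma>0$. For each
$0<\epsilon\le\epsilon_0:=c_\Gamma/(16M)$ there is a time $T>0$, depending only on
$\epsilon$, $M$, $c_\Gamma$ and $\alpha$, such that \eqref{eq:evolution} has exactly one
solution in $L^\infty(0,T;C^{4,\alpha}(\T))$.
\end{theorem}

\subsubsection{Decomposition of the slender body DtN map}
Let $H$ be the Hilbert transform on $\T$, with kernel $\cot\pi(s-s')$ and symbol
$-i\operatorname{sgn}k$. It is bounded on $C^{0,\mu}$ for $0<\mu<1$ by Privalov's theorem
\cite[Chapter III]{zygmund}, and $H^2=-1$ on functions of mean zero. Set
\[
\Lambda=H\p_s=\abs{\p_s}\,,\qquad \bB=\pi\epsilon\,(3\Id+\et\otimes\et)\,,\qquad
\ol\bB=\Phi\tp\bB\Phi=\pi\epsilon\operatorname{diag}(3,3,4)\,.
\]

\begin{theorem}[Principal part of the DtN map]\label{thm:decomp}
Let $0<\mu\le\gamma<\beta\le1$ and $\X\in\mc X^\gamma$. Then
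\begin{equation}\label{eq:decomp}
\mc N_\epsilon(\X)=\bB\Lambda+\mc R(\X)\,,\qquad
\mc R(\X):C^{1,\mu}\to C^{0,\gamma}\ \text{ bounded}\,.
\end{equation}
The map $\mc N_\epsilon(\X):C^{1,\mu}\to C^{0,\mu}$ is an isomorphism with inverse
$\mc L_\epsilon(\X)$. On the set $\{\X\in\mc X^\gamma:\norm{\X_{ss}}_{0,\beta}\le M\}$, the
operators $\mc R(\X)$ and $\mc L_\epsilon(\X)$ are bounded and Lipschitz functions of $\X$,
from the $C^{2,\gamma}$ metric to the operator norms. The constants depend only on
$\epsilon$, $M$ and the exponents.
\end{theorem}

The factors $3$ and $4$ agree with the growth rates found by Mori and Ohm \cite{inverse} for
the straight periodic cylinder. Although it is not needed for Theorem \ref{thm:main}, we can
also recover the comparison with the NtD map $\ol{\mc L}_\epsilon$ of that cylinder. Let
$\Pi\bff=\bff-\int_\T\bff$.

\begin{corollary}[Comparison with the straight filament]\label{cor:straight}
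Let $0<\alpha<\gamma<\beta\le1$ and $\X\in\mc X^\gamma$. Let $\Phi\in C^{1,\gamma}$ be any
orthonormal frame with third column $\et$. Then
\[
\mc N_\epsilon=\Phi\,\ol{\mc L}_\epsilon^{\,-1}\Phi\tp+\mc R_{\rm d}\,,\qquad
\mc L_\epsilon=\Phi\,\ol{\mc L}_\epsilon\Pi\,\Phi\tp+\mc R_{\rm n}\,,
\]
where $\mc R_{\rm d}:C^{1,\alpha}\to C^{0,\gamma}$ and
$\mc R_{\rm n}:C^{0,\alpha}\to C^{1,\gamma}$. Both remainders are bounded and Lipschitz
functions of $(\X,\Phi)\in C^{2,\gamma}\times C^{1,\gamma}$ on the set where
$\norm{\X_{ss}}_{0,\beta}+\norm{\Phi}_{1,\gamma}\le M$.
\end{corollary}

The proof is in Appendix \ref{app:straight}. This is the decomposition of
\cite[Theorem 1.5]{ohm}, with the two small remainders of top order equal to zero and without
the $C^{3,\alpha}$ hypothesis for the NtD map. There is one difference. The last Lipschitz
bound of that theorem is printed with the $C^{2,\alpha^+}$ distance for any
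$\alpha^+>\alpha$, and we obtain it only for $\alpha^+\ge\gamma$. (Its derivation in
\cite{ohm} also passes through a bound in $C^{2,\gamma^+}$ with $\gamma^+>\gamma$.)

\subsubsection{Key lemmas}
Theorem \ref{thm:decomp} rests on two lemmas. Fix a curve $\X^0\in\mc X^\gamma$, with surface
$\Gamma^0$ and fluid domain $\Omega^0$, and let $d=\operatorname{dist}(\cdot,\Gamma^0)$. Given
an open ball $B_\rho$ containing the filament, let $\mc D$ be the space of triples
$(\bb,G,g)$ of vector, matrix and scalar fields on $\Omega^0$ that vanish outside $B_\rho$,
with norm
\[
\norm{d^{1-\gamma}\bb}_{L^\infty(\Omega^0)}+\norm{G}_{C^{0,\gamma}(\ol{\Omega^0})}
+\norm{g}_{C^{0,\gamma}(\ol{\Omega^0})}\,.
\]
Let $\mc W$ be the space of finite energy pairs $(\bw,q)$ on $\Omega^0$ with
$\bw|_{\Gamma^0}=0$, normed by
\[
\norm{(\nabla\bw,q)}_{L^2(\Omega^0)}
+\norm{(\nabla\bw,q)}_{C^{0,\gamma}(\ol{\Omega^0\cap B_\rho})}\,.
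\]
We say that an object depends \emph{regularly} on $\X$ in a given norm if it is a bounded
Lipschitz function of $\X$ on some neighborhood of $\X^0$ in $\mc X^\gamma$.

\begin{lemma}[Approximate solution]\label{lem:approx}
Let $0<\mu<1$. There is a ball $B_\rho$ such that the following holds for all
$\X\in\mc X^\gamma$ near $\X^0$.
\begin{enumerate}
\item There is a diffeomorphism $\Theta$ of $\R^3$ that maps $\Omega^0$ onto $\Omega$ and
$\bx^0(s,\theta)$ to $\bx(s,\theta)$. The difference $\Theta-{\rm id}$ is supported in
$B_\rho$, vanishes for $\X=\X^0$, and depends regularly on $\X$ in $C^{1,\gamma}(\R^3)$.
\item For $\bv\in C^{1,\mu}$ there is a pair
$(\bU,P)\in C^1(\ol\Omega)\times C^0(\ol\Omega)$, smooth in $\Omega$ and supported in
$B_\rho$, such that on $\Gamma$
\begin{equation}\label{eq:traction}
\bU=\bv\,,\qquad
-h\,\bm\sigma[\bU,P]\be_r=(\Id+\et\otimes\et+\be_r\otimes\be_r)\Lambda\bv\,.
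\end{equation}
\item Let $\bb=-\Delta\bU+\nabla P$ and $g=\div\bU$. Then
$\bv\mapsto(\bb\circ\Theta,0,g\circ\Theta)$ is a bounded linear map $C^{1,\mu}\to\mc D$ that
depends regularly on $\X$ in operator norm.
\end{enumerate}
\end{lemma}

\begin{lemma}[Correction on a fixed domain]\label{lem:stokes}
For $(\bb,G,g)\in\mc D$ the problem
\begin{equation}\label{eq:stokes}
-\Delta\bw+\nabla q=\bb+\div G\,,\quad \div\bw=g\quad\text{in }\Omega^0\,,\qquad
\bw|_{\Gamma^0}=0
\end{equation}
has a unique finite energy solution, and the solution operator $\mc S$ is bounded from
$\mc D$ to $\mc W$.
\end{lemma}

Lemma \ref{lem:approx} is proved in section \ref{sec:approx} and Lemma \ref{lem:stokes} in
section \ref{subsec:stokes}.

\section{Proofs of Theorems \ref{thm:decomp} and \ref{thm:main}}\label{sec:theorems}

\subsection{Proof of Theorem \ref{thm:decomp}: principal part}
Fix $\X^0$, and take $\X$ near $\X^0$ and $\bv\in C^{1,\mu}$. In the notation of Lemma
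\ref{lem:approx}, we correct $(\bU,P)$ by solving
\[
-\Delta\bw+\nabla q=\bb\,,\quad\div\bw=g\quad\text{in }\Omega\,,\qquad\bw|_\Gamma=0\,.
\]
Put $(\wt\bw,\wt q)=(\bw,q)\circ\Theta$, $C=(\nabla\Theta)^{-1}$ and $J=\det\nabla\Theta$, so
that $(\nabla\bw)\circ\Theta=\nabla\wt\bw\,C$. A change of variables in the weak form turns
this problem into \eqref{eq:stokes} for $(\wt\bw,\wt q)$, with data
$(J\,\bb\circ\Theta,0,g\circ\Theta)+\mc P(\wt\bw,\wt q)$, where
\[
\mc P(\wt\bw,\wt q)=\Big(0\,,\ \nabla\wt\bw\,(JCC\tp-\Id)-\wt q\,(JC\tp-\Id)\,,\
\operatorname{tr}\big[\nabla\wt\bw\,(\Id-C)\big]\Big)\,.
\]
By Lemma \ref{lem:approx}(1), the operator $\mc P:\mc W\to\mc D$ depends regularly on $\X$
and vanishes at $\X^0$. For $\X$ near $\X^0$, a Neumann series therefore gives the solution
\[
(\wt\bw,\wt q)=(\Id-\mc S\mc P)^{-1}\mc S\,(J\,\bb\circ\Theta,0,g\circ\Theta)\,.
\]
By Lemma \ref{lem:approx}(3), the map $\bv\mapsto(\wt\bw,\wt q)$ is bounded from $C^{1,\mu}$
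to $\mc W$ and depends regularly on $\X$.

The pair $(\bu,p)=(\bU-\bw,P-q)$ is the finite energy Stokes flow with boundary value $\bv$.
It is unique by Lemma \ref{lem:stokes} applied to $\Omega$, and its stress is continuous up to
$\Gamma$. We now integrate over a cross section. The factor $h$ in the surface element is
exactly the one in \eqref{eq:traction}, and
$\int_0^{2\pi}\be_r\otimes\be_r\,d\theta=\pi(\Id-\et\otimes\et)$. Hence
\[
\mc N_\epsilon\bv=\bB\Lambda\bv+\mc R\bv\,,\qquad
\mc R\bv=\int_0^{2\pi}\bm\sigma[\bw,q]\be_r\,\epsilon h\,d\theta\,.
\]
At $\bx(s,\theta)$, the stress $\bm\sigma[\bw,q]$ is the value of
$\nabla\wt\bw\,C+(\nabla\wt\bw\,C)\tp-\wt q\,\Id$ at $\bx^0(s,\theta)$. Thus
$\mc R:C^{1,\mu}\to C^{0,\gamma}$ is bounded and depends regularly on $\X$.

The operator $\bB\Lambda:C^{1,\mu}\to C^{0,\mu}$ is Fredholm of index zero, since the kernel
of $\Lambda$ consists of the constants and its range of the functions of mean zero. The
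operator $\mc R:C^{1,\mu}\to C^{0,\mu}$ is compact, since it is also bounded on
$C^{1,\mu/2}$. By Green's formula, $(\bu,p)$ satisfies \eqref{eq:weak} with
$\bff=\mc N_\epsilon\bv$. Uniqueness for \eqref{eq:weak} shows that $\mc N_\epsilon$ is
injective. It is therefore an isomorphism, and its inverse is $\mc L_\epsilon$. Since
inversion of operators is locally Lipschitz, $\mc L_\epsilon$ also depends regularly on $\X$.

As $\X^0$ was arbitrary, $\mc R$ and $\mc L_\epsilon$ are locally Lipschitz on
$\mc X^\gamma$. They do not change when the curve is translated. By the Arzel\`a--Ascoli
theorem, the set $\{\X\in\mc X^\gamma:\X(0)=0,\ \norm{\X_{ss}}_{0,\beta}\le M\}$ is compact in
$C^{2,\gamma}$. A locally Lipschitz map on a compact metric space is bounded and Lipschitz,
which completes the proof. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:main}: local well-posedness}
We need two elementary facts. The first is the commutator bound
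\begin{equation}\label{eq:comm}
\norm{[H,a]g}_{0,\gamma}\le c\,\norm{a}_{1,\gamma}\norm{g}_{L^\infty}\,,\qquad0<\gamma<1\,.
\end{equation}
Indeed, with $\tau=s-s'\in[-\frac12,\frac12]$, the kernel of $[H,a]$ is
$-\tau\cot(\pi\tau)\int_0^1a'(s-\vartheta\tau)\,d\vartheta$. For each fixed $s'$ its
$C^{0,\gamma}$ norm in $s$ is at most $c\norm{a}_{1,\gamma}$. The second fact is a standard
parabolic estimate, whose proof is recalled in section \ref{subsec:maxreg}.

\begin{lemma}[Maximal regularity]\label{lem:maxreg}
Let $a>0$ and $0<T\le1$. Let $g$ be continuous on $\T\times[0,T]$ and bounded in
$C^{0,\alpha}$. Then $\p_tz+a\Lambda^3z=g$, $z(0)=0$ has a unique continuous distributional
solution, and
\[
\sup_{[0,T]}\big(\norm{z}_{3,\alpha}+T^{-\alpha/6}\norm{z}_{3,\alpha/2}\big)
\le c(a,\alpha)\sup_{[0,T]}\norm{g}_{0,\alpha}\,.
\]
If $g:(0,T]\to C^{0,\alpha}$ is continuous, then so is $z:(0,T]\to C^{3,\alpha}$.
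\end{lemma}

Below, constants depend only on $\epsilon$, $M$, $c_\Gamma$, $\alpha$ and any subscript $K$.
Note that $c_\Gamma\le1\le M$. We write $\Y=\Y^{\rm in}+\bW$ and set
\[
\mc U_K=\big\{\bW\;:\;\norm{\bW}_{C^2}\le c_\Gamma/8\,,\ \norm{\bW}_{4,\alpha}\le K\big\}\,,
\qquad \mc M(\bW)=\lambda^{-1}\mc L_\epsilon(\bZ[\Y])\,\p_\sigma^4\,.
\]

\emph{Step 1: dependence on the curve.} For $\bW\in\mc U_K$, both $\abs{\Y_\sigma}$ and
$\lambda$ lie in $[\frac78,\frac98]$. It follows that $\abs{\bZ}_\star\ge\frac79c_\Gamma$ and
that $\bZ$ has curvature at most $\frac{81}{49}M$. Since $\epsilon\le\epsilon_0$, we have
$\bZ\in\mc X^\alpha$. Next,
\[
\p_s^k\bZ=\lambda^{-1}\Big[\big(\lambda\abs{\Y_\sigma}^{-1}\p_\sigma\big)^k\Y\Big]
\circ\psi^{-1}\,.
\]
For $k\le3$ the bracket is bounded in $C^1$ on $\mc U_K$. Both the bracket and $\psi^{-1}$
are Lipschitz functions of $\bW$ from $C^3$ to $C^0$. So $\bW\mapsto\bZ$ is bounded and
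Lipschitz from $C^3$ to $C^3$ on $\mc U_K$. We apply Theorem \ref{thm:decomp} with
$\gamma=\alpha$, $\beta=1$ and $\mu\in\{\alpha/2,\alpha\}$. It shows that
$\mc M(\bW):C^{4,\mu}\to C^{1,\mu}$ is uniformly bounded on $\mc U_K$, and that
\begin{equation}\label{eq:Mlip}
\norm{\mc M(\bW)-\mc M(\wt\bW)}_{C^{4,\mu}\to C^{1,\mu}}\le c_K\norm{\bW-\wt\bW}_{C^3}\,,
\qquad\bW,\wt\bW\in\mc U_K\,.
\end{equation}

\emph{Step 2: the model operator.} Let $\Phi$, $\bB$ and $\mc R$ belong to the initial curve,
so that $\norm{\Phi}_{3,\alpha}\le c$ by \eqref{eq:frame}. Define
\[
\mc E=\Phi\tp(1+\p_\sigma)\,,\qquad\mc A=\mc E^{-1}\,\ol\bB^{\,-1}\Lambda^3\,\mc E\,.
\]
The inverse of $1+\p_\sigma$ is $g\mapsto\int_0^\infty e^{-\tau}g(\cdot-\tau)\,d\tau$. Hence
$\mc E:C^{k+1,\mu}\to C^{k,\mu}$ is an isomorphism for $0\le k\le3$ and $0<\mu\le\alpha$. We
keep the frame in $\mc A$, rather than commuting it away as in \cite[Corollary 1.6]{ohm},
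because $\Phi$ does not commute with $\ol\bB$. We claim that
\begin{equation}\label{eq:model}
\norm{(\mc M(0)-\mc A)\bV}_{1,\alpha}\le c\,\norm{\bV}_{4,\alpha/2}\,,\qquad
\bV\in C^{4,\alpha}\,.
\end{equation}
Write $\equiv$ for equality up to terms whose $C^{0,\alpha}$ norm is at most
$c\norm{\bV}_{4,\alpha/2}$. Let $\bff=\p_\sigma^4\bV$ and $\bv=\mc M(0)\bV$. By Theorem
\ref{thm:decomp} with $\mu=\alpha/2$, we have $\bv\equiv0$ and $\mc R\bv\equiv0$. Moreover,
\eqref{eq:decomp} gives $\bv_\sigma=-H\bB^{-1}(\bff-\mc R\bv)$. Using \eqref{eq:comm} and then
the Leibniz rule, we obtain
\[
\mc E\bv\equiv-\Phi\tp H\bB^{-1}\bff\equiv-H\Phi\tp\bB^{-1}\bff
=-\ol\bB^{\,-1}H\Phi\tp\bff\equiv-\ol\bB^{\,-1}H\p_\sigma^3\mc E\bV=\mc E\mc A\bV\,.
\]
Applying $\mc E^{-1}$ proves \eqref{eq:model}.

\emph{Step 3: existence.} Equation \eqref{eq:evolution} now reads
\[
\p_t\bW+\mc A\bW=\mc G(\bW):=\mc A\bW-\mc M(\bW)(\Y^{\rm in}+\bW)\,,\qquad\bW(0)=0\,.
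\]
Let $\bW\in\mc U_K$ and $\wt\bW\in\mc U_{\wt K}$ with $\wt K\ge K$, and put
$\bV=\bW-\wt\bW$. Then
\[
\mc G(\bW)-\mc G(\wt\bW)=\big(\mc M(0)-\mc M(\bW)\big)\bV+\big(\mc A-\mc M(0)\big)\bV
+\big(\mc M(\wt\bW)-\mc M(\bW)\big)(\Y^{\rm in}+\wt\bW)\,,
\]
so \eqref{eq:Mlip} and \eqref{eq:model} give
\begin{equation}\label{eq:Glip}
\norm{\mc G(\bW)-\mc G(\wt\bW)}_{1,\alpha}\le
c_K\norm{\bW}_{4,\alpha/2}\norm{\bV}_{4,\alpha}+c_{\wt K}\norm{\bV}_{4,\alpha/2}\,.
\end{equation}
For $T\le1$, consider the Banach space of continuous $\bW$ on $\T\times[0,T]$ with finite norm
\[
\norm{\bW}_T=\sup_{[0,T]}\big(\norm{\bW}_{4,\alpha}+T^{-\alpha/6}\norm{\bW}_{4,\alpha/2}\big)\,.
\]
By interpolation, its elements are continuous in $t$ with values in $C^{4,\alpha/2}$. If such
a $\bW$ takes values in $\mc U_K$, then by Step 1 $\mc G(\bW)$ is continuous in $t$ with values
in $C^{1,\alpha/2}$, and it is bounded in $C^{1,\alpha}$. For a forcing $\bm g$ with these two
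properties, let $\mc T\bm g$ be the solution of $\p_t\bW+\mc A\bW=\bm g$, $\bW(0)=0$. Lemma
\ref{lem:maxreg}, applied to each component of $\mc E\bW$, gives
$\norm{\mc T\bm g}_T\le c_0\sup_{[0,T]}\norm{\bm g}_{1,\alpha}$ with $c_0$ independent of $T$.

By Step 1 we may fix $K=K(\epsilon,M,c_\Gamma,\alpha)\ge2c_0\norm{\mc G(0)}_{1,\alpha}$. We
then choose $T\le1$ such that
\begin{equation}\label{eq:T}
KT^{\alpha/6}\le c_\Gamma/16\,,\qquad c_0c_K(K+1)T^{\alpha/6}\le\tfrac12\,.
\end{equation}
On the ball $\norm{\bW}_T\le K$ we have $\norm{\bW}_{4,\alpha/2}\le KT^{\alpha/6}$, so $\bW$
takes values in $\mc U_K$. By \eqref{eq:Glip} and \eqref{eq:T}, the map $\mc T\mc G$ has
Lipschitz constant at most $\frac12$ on this ball. Since $\norm{\mc T\mc G(0)}_T\le K/2$, it
maps the ball to itself. Its fixed point $\bW$ solves \eqref{eq:evolution}. The iterates
starting from $0$ are continuous from $(0,T]$ to $C^{4,\alpha}$ by Lemma \ref{lem:maxreg}, so
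$\bW$ is as well. In particular, $\bW$ is strongly measurable.

\emph{Step 4: uniqueness.} Let $\Y^{\rm in}+\wt\bW$ be any solution in
$L^\infty(0,T;C^{4,\alpha})$. It has a representative that is continuous in $t$ with values in
$L^1(\T)$. By compactness, this representative is continuous in $C^{4,\alpha/2}$ and satisfies
$\norm{\wt\bW}_{4,\alpha}\le\wt K$ at every time, for some $\wt K\ge K$. Let $[0,t_1]$ be the
largest interval on which $\wt\bW=\bW$, and suppose that $t_1<T$. Since
$\norm{\bW(t_1)}_{C^2}\le c_\Gamma/16$, we have $\wt\bW\in\mc U_{\wt K}$ on $[t_1,t_1+\tau]$
for small $\tau>0$. Taking $t_1$ as the origin of time, $\bV=\bW-\wt\bW$ equals
$\mc T(\mc G(\bW)-\mc G(\wt\bW))$ on this interval. By \eqref{eq:Glip} and \eqref{eq:T},
\[
\norm{\bV}_\tau\le\big(\tfrac12+c_0c_{\wt K}\tau^{\alpha/6}\big)\norm{\bV}_\tau\,.
\]
For small $\tau$ this forces $\bV=0$, contrary to the choice of $t_1$. \hfill\qedsymbol

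\section{Proof of Lemma \ref{lem:approx}: the approximate solution}\label{sec:approx}

\subsection{Coordinates near the filament}
We want a normal coordinate $y$ such that, on $\Gamma$, the vectors $\nabla s$ and $\nabla y$
are orthogonal and of equal length. The distance to $\Gamma$ divided by $h$ is the natural
candidate, but $h$ is only H\"older continuous. We therefore smooth the coordinates at scale
$y$.

Let $a(s,\theta)$ be a trigonometric polynomial in $\theta$ of degree at most two, with
coefficients in $C^{0,\gamma}(\T)$. Let $\norm{a}$ be the sum of the norms of its
coefficients. For $\varphi\in C_c^\infty(\R)$, define
\[
S_\varphi a(s,\theta,y)=\int_\R\varphi(z)\,a(s-yz,\theta)\,dz\,,\qquad\abs{y}\le1\,.
\]
This function is $C^{0,\gamma}$, and it is smooth where $y\ne0$. There
\[
y\,\p_sS_\varphi a=S_{\varphi'}a\,,\qquad y\,\p_yS_\varphi a=-S_{(z\varphi)'}a\,,\qquad
\p_\theta S_\varphi a=S_\varphi\p_\theta a\,.
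\]
The kernels $\varphi'$ and $(z\varphi)'$ have mean zero, and for any such kernel
$\abs{S_\varphi a}\le c\norm{a}\abs{y}^\gamma$. Writing $\p$ for derivatives in
$(s,\theta,y)$, we conclude that
\begin{equation}\label{eq:mollify}
\abs{\p^kS_\varphi a}\le c\norm{a}\abs{y}^{\gamma-k}\,,\qquad k=1,2\,.
\end{equation}

Now fix an even $\varphi$ with $\int\varphi=1$, and set
\[
\Psi(s,\theta,y)=S_\varphi\bx+y\,S_\varphi(h\be_r)\,.
\]
Its derivatives are
\begin{equation}\label{eq:dPsi}
\begin{gathered}
\Psi_s=S_\varphi\bx_s+S_{\varphi'}(h\be_r)\,,\qquad
\Psi_y=-S_{z\varphi}\bx_s-S_{z\varphi'}(h\be_r)\,,\\
\Psi_\theta=S_\varphi\bx_\theta+y\,S_\varphi\p_\theta(h\be_r)\,.
\end{gathered}
\end{equation}
Thus $\Psi$ is $C^{1,\gamma}$ and depends regularly on $\X$ in that norm. At $y=0$ we have
$\Psi=\bx$, $\Psi_s=\bx_s$, $\Psi_\theta=\bx_\theta$ and $\Psi_y=h\be_r$.

Let $\Psi^0$ be this map for the curve $\X^0$. On the compact set $\{y=0\}$ it is injective and
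has invertible differential. By the inverse function theorem, for some $0<y_0<\frac13$ it is a
$C^{1,\gamma}$ diffeomorphism of $\{\abs{y}<3y_0\}$ onto a neighborhood of $\Gamma^0$. It sends
$\{y>0\}$ into $\Omega^0$, and $d\circ\Psi^0\le c\abs{y}$. Choose $B_\rho$ containing this
neighborhood. Take a smooth cutoff $\eta(y)$ that equals $1$ for $\abs{y}\le y_0$ and vanishes
for $\abs{y}\ge2y_0$, and define
\[
\Theta={\rm id}+\big[\eta\,(\Psi-\Psi^0)\big]\circ(\Psi^0)^{-1}\,.
\]
For $\X$ near $\X^0$ we have $\abs{\nabla\Theta-\Id}\le\frac12$, so $\Theta$ is a
diffeomorphism of $\R^3$. It satisfies $\Theta\circ\Psi^0=\Psi$ for $\abs{y}\le y_0$. In
particular it maps $\Gamma^0$ onto $\Gamma$, and hence $\Omega^0$ onto $\Omega$. This proves
(1). It also shows that $(s,\theta,y)\in Q:=\{0<y\le y_0\}$ are coordinates on a collar of
$\Gamma$ in $\Omega$.

Let $\mc C$ be the space of $C^2$ functions on $Q$ with finite norm
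\[
\norm{a}_{\mc C}=\sup_Q\big(\abs{a}+y^{1-\gamma}\abs{\p a}+y^{2-\gamma}\abs{\p^2a}\big)\,.
\]
This space is closed under products, and under reciprocals of functions bounded away from zero.
Both operations are locally Lipschitz. Integrating $\p a$ along a path that first moves away
from $y=0$ gives the classical inequality
\begin{equation}\label{eq:HL}
\norm{a}_{C^{0,\gamma}(\ol Q)}\le c\,\sup_Q\big(\abs{a}+y^{1-\gamma}\abs{\p a}\big)\,.
\end{equation}
By \eqref{eq:mollify} and \eqref{eq:dPsi}, the matrix $\p\Psi$ lies in $\mc C$ and depends
regularly on $\X$ there. The same is then true of the rows $\nabla s$, $\nabla\theta$,
$\nabla y$ of its inverse. By the chain rule, every $a\in\mc C$ satisfies
\begin{equation}\label{eq:coeff}
\abs{\nabla a}\le c\norm{a}_{\mc C}\,y^{\gamma-1}\,,\qquad
\abs{\p\nabla a}+\abs{\nabla^2a}\le c\norm{a}_{\mc C}\,y^{\gamma-2}\,,
\end{equation}
where $\nabla$ is the gradient in physical space. Finally, \eqref{eq:surface} gives
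\begin{equation}\label{eq:conformal}
\nabla s=h^{-1}\et\,,\qquad\nabla y=h^{-1}\be_r\qquad\text{at }y=0\,.
\end{equation}

\subsection{The transplanted half-space flow}
In this section the dot product is complex bilinear. Set
\[
\zeta=s+iy\,,\qquad\omega=\nabla\zeta\,,\qquad\nu=\omega\cdot\omega\,,\qquad
A=-\frac{\omega\otimes\omega}{\omega\cdot\nabla y}\,.
\]
The denominator has imaginary part $\abs{\nabla y}^2>0$. So $\omega$, $\nu$ and $A$ lie in
$\mc C$ and depend regularly on $\X$. By \eqref{eq:conformal}, $\nu$ vanishes at $y=0$, and
therefore
\begin{equation}\label{eq:nu}
\abs{\nu}\le c\,y^\gamma\,.
\end{equation}

Given a real $\bv\in C^{1,\mu}$, let
$\bF(\zeta)=\hat\bv_0+2\sum_{k\ge1}\hat\bv_ke^{2\pi ik\zeta}$. This function is holomorphic
for $y>0$ and has boundary values $\bv+iH\bv\in C^{1,\mu}$. The maximum principle and Cauchy's
estimates give
\begin{equation}\label{eq:F}
\abs{\bF}+\abs{\bF'}+y\abs{\bF''}+y^2\abs{\bF'''}\le c\,\norm{\bv}_{1,\mu}\,.
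\end{equation}
Since $\bF'$ is uniformly continuous, Cauchy's estimate also shows that $y\bF''\to0$ uniformly
as $y\to0$. With $\bF=\bF(\zeta)$ and a smooth cutoff $\chi(y)$ that equals $1$ for
$y\le y_0/3$ and vanishes for $y\ge2y_0/3$, we define
\begin{equation}\label{eq:ansatz}
\bU_0=\bF+yA\bF'\,,\qquad P_0=-2\,\omega\cdot\bF'\,,\qquad
(\bU,P)=\chi\operatorname{Re}(\bU_0,P_0)\,.
\end{equation}
For a flat boundary, $(\bU_0,P_0)$ is an exact Stokes flow.

\emph{The surface stress.} We have
\[
\nabla\bU_0=\bF'\otimes\omega+(A\bF')\otimes\nabla y+y(\nabla A)\bF'+(yA\bF'')\otimes\omega\,.
\]
The last two terms tend to zero uniformly as $y\to0$, so
$(\bU,P)\in C^1(\ol\Omega)\times C^0(\ol\Omega)$. Clearly $\bU=\bv$ on $\Gamma$. Let
$\bmm=\et+i\be_r$. On $\Gamma$ we have $\omega=\bmm/h$ and $A=i\,\bmm\otimes\bmm$, and hence
\[
h\nabla\bU_0=\bF'\otimes\bmm+i(\bmm\cdot\bF')\,\bmm\otimes\be_r\,,\qquad
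hP_0=-2\,\bmm\cdot\bF'\,.
\]
Since $\bmm\cdot\be_r=i$, it follows that
\begin{align*}
h\,\bm\sigma[\bU_0,P_0]\be_r
&=\big[i\bF'+i(\bmm\cdot\bF')\bmm\big]+\big[(\be_r\cdot\bF')\bmm-(\bmm\cdot\bF')\be_r\big]
+2(\bmm\cdot\bF')\be_r\\
&=i\,(\Id+\et\otimes\et+\be_r\otimes\be_r)\bF'\,.
\end{align*}
On the boundary $\operatorname{Re}(i\bF')=-\Lambda\bv$. This gives \eqref{eq:traction} and
proves (2).

\emph{The residuals.} The matrix $A$ is symmetric and satisfies $A\nabla y=-\omega$ and
$(\omega\cdot\nabla y)A=-\omega\otimes\omega$. The first identity cancels the term
$\omega\cdot\bF'$ in $\div\bU_0$. The second cancels the term $-2(\omega\otimes\omega)\bF''$ of
$\nabla P_0$ against $\Delta\bU_0$. What remains is
\begin{align}
\div\bU_0&=\big[y\div A\big]\cdot\bF'
-\Big[\frac{\nu\,\omega}{\omega\cdot\nabla y}\Big]\cdot y\bF''\,,\label{eq:div}\\
\Delta\bU_0-\nabla P_0&=\big[(\div\omega)\Id+2\nabla\omega+\Delta(yA)\big]\bF'\notag\\
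&\qquad+\Big[\frac\nu y\,\Id+2(\omega\cdot\nabla)A+(\div\omega)A\Big]y\bF''
+\Big[\frac\nu y\,A\Big]y^2\bF'''\,.\label{eq:momentum}
\end{align}
Here $\Delta(yA)=(\div\nabla y)A+2(\nabla y\cdot\nabla)A+y\Delta A$. By \eqref{eq:coeff} and
\eqref{eq:nu}, each bracket in \eqref{eq:momentum} is $O(y^{\gamma-1})$. Each bracket in
\eqref{eq:div} is $O(y^\gamma)$ and has first derivatives of size $O(y^{\gamma-1})$. The cutoff
contributes further terms only where $y\ge y_0/3$, and there $\mc C$ is just $C^2$. Using
\eqref{eq:F}, we obtain
\begin{equation}\label{eq:residual}
\sup_Q\big(y^{1-\gamma}\abs{\bb}+\abs{g}+y^{1-\gamma}\abs{\p g}\big)\le c\,\norm{\bv}_{1,\mu}\,.
\end{equation}

As a function on $Q$, $\bF$ does not depend on $\X$. The brackets are multilinear in elements
of $\mc C$ that depend regularly on $\X$. For two curves $\X^{(1)}$ and $\X^{(2)}$, the
difference $\nu^{(1)}-\nu^{(2)}$ vanishes at $y=0$, so it is at most
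$c\,y^\gamma\norm{\nu^{(1)}-\nu^{(2)}}_{\mc C}$. Hence the differences of the residuals satisfy
\eqref{eq:residual} with an extra factor $\norm{\X^{(1)}-\X^{(2)}}_{2,\gamma}$. Finally,
$\bb\circ\Theta$ and $g\circ\Theta$ are these functions on $Q$, composed with the fixed map
$(\Psi^0)^{-1}$ and extended by zero. Statement (3) follows from \eqref{eq:HL} and
$d\circ\Psi^0\le cy$. \hfill\qedsymbol

\section{Linear estimates}\label{sec:linear}

\subsection{Proof of Lemma \ref{lem:stokes}: correction on a fixed domain}\label{subsec:stokes}
We use two classical facts about the problem
\[
-\Delta\bw+\nabla q=\div G\,,\quad\div\bw=g\quad\text{in }D\,,\qquad\bw|_{\p D}=0\,.
\]
\begin{enumerate}
\item[(a)] If $D\subset\R^3$ is an exterior Lipschitz domain and $G,g\in L^2(D)$, there is a
unique finite energy solution, and $\norm{(\nabla\bw,q)}_{L^2}\le c\norm{(G,g)}_{L^2}$. This
follows from the Lax--Milgram lemma and the solvability of the divergence equation
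\cite[Sections III.3 and V.2]{galdi}.
\item[(b)] If $D$ is a bounded $C^{1,\gamma}$ domain and $G,g\in C^{0,\gamma}(\ol D)$, then
every weak solution in $H^1_0(D)\times L^2(D)$ lies in
$C^{1,\gamma}(\ol D)\times C^{0,\gamma}(\ol D)$. See \cite{giaquinta}, or
\cite[Theorem 1.4(b)]{choi} for this exact statement.
\end{enumerate}

We first put $\bb$ in divergence form. Extend it by zero and set
\[
G'(\bx)=\frac1{4\pi}\int_{\R^3}\bb(\bx')\otimes\frac{\bx-\bx'}{\abs{\bx-\bx'}^3}\,d\bx'\,,
\]
so that $\div G'=\bb$. Normalize the data to have norm one. Since $\abs{\bb}\le d^{\gamma-1}$
and $\Gamma^0$ is a compact $C^1$ surface, the integral of $\abs{\bb}$ over any ball of radius
$r$ is at most $c\,r^{2+\gamma}$. For $\abs{\bx_1-\bx_2}=\delta$, a decomposition into dyadic
annuli gives
\[
\abs{G'(\bx_1)-G'(\bx_2)}\le c\sum_{2^j\le\delta}2^{-2j}2^{j(2+\gamma)}
+c\,\delta\sum_{2^j>\delta}2^{-3j}2^{j(2+\gamma)}\le c\,\delta^\gamma\,.
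\]
Also $G'=O(\abs{\bx}^{-2})$ at infinity. Thus $G'\in C^{0,\gamma}\cap L^2(\R^3)$, with norm at
most $c$.

By (a), \eqref{eq:stokes} has a unique finite energy solution, bounded in terms of the data.
Outside $\ol{B_\rho}$ it solves the homogeneous Stokes equations, so it is smooth there.
Multiply $(\bw,q)$ by a cutoff that equals $1$ on the concentric ball $B_{2\rho}$ and has
compact support in $B_{3\rho}$. The product solves a Dirichlet problem in
$\Omega^0\cap B_{3\rho}$ with data $G+G'$ and $g$, up to smooth, compactly supported errors.
The error in the momentum equation is the divergence of a smooth field. By (b),
$(\bw,q)\in\mc W$. The closed graph theorem now shows that $\mc S:\mc D\to\mc W$ is bounded.
\hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:maxreg}: maximal regularity}\label{subsec:maxreg}
Each Fourier coefficient solves an ODE, which gives uniqueness and the formula
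$z(t)=\int_0^te^{-(t-t')a\Lambda^3}g(t')\,dt'$. Let $P_j$, $j\ge0$, be the Littlewood--Paley
projections. For $0<\mu<1$, the norm $\norm{z}_{k,\mu}$ is equivalent to
$\sup_j2^{j(k+\mu)}\norm{P_jz}_{L^\infty}$ \cite[Chapter 2]{bahouri}.

For $j\ge1$, the semigroup acts on the range of $P_j$ with symbol $m_\tau(2^{-j}\xi)$. Here
$\tau=8^jat$, $m_\tau(\xi)=\wt\varphi(\xi)e^{-\tau\abs{2\pi\xi}^3}$, and $\wt\varphi$ is a
fixed smooth cutoff supported in an annulus. The $L^1(\R)$ norm of the corresponding kernel is
at most $c\norm{m_\tau}_{H^1(\R)}\le c\,e^{-\tau/c}$. The range of $P_0$ is finite dimensional,
and the semigroup is bounded on it. Hence for all $j\ge0$,
\[
\norm{P_jz(t)}_{L^\infty}\le c\,\min\{T,8^{-j}\}\,2^{-j\alpha}\sup_{[0,T]}\norm{g}_{0,\alpha}\,.
\]
The minimum is at most $2^{-3j}$, and also at most $T^{\alpha/6}2^{-3j+j\alpha/2}$. This gives
the estimate. The series $\sum_jP_jz$ converges uniformly, so $z$ is continuous.

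For the last assertion, fix $t_0>0$ and use a cutoff in time to write $g=g_1+g_2$, where $g_1$
vanishes for $t\ge t_0/2$ and $g_2$ vanishes near $t=0$. The solution with forcing $g_1$ is
smooth for $t>t_0/2$. Extend $g_2$ by zero to negative times. Then
$g_2(t)-g_2(t-\delta)\to0$ in $C^{0,\alpha}$ as $\delta\to0^+$, uniformly in $t$. The estimate,
applied to this difference, shows that the solution with forcing $g_2$ is continuous in
$C^{3,\alpha}$. \hfill\qedsymbol

\appendix
\section{Proof of Corollary \ref{cor:straight}: the straight filament}\label{app:straight}
Mori and Ohm \cite{inverse} showed that $\ol{\mc L}_\epsilon^{\,-1}$ is a diagonal Fourier
multiplier with positive entries for $k\ne0$. It is extended by zero to $k=0$. Let
$z=2\pi\epsilon\abs{k}$ and $q=K_0(z)/K_1(z)$, where $K_j$ is the modified Bessel function of
the second kind. By the identity $K_2=K_0+2K_1/z$, their tangential and normal entries are
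\[
\ell_{\rm t}=\frac{4\pi z}{2q-z(1-q^2)}\,,\qquad
\ell_{\rm n}=2\pi z\,\frac{2q+8/z+z(1-q^2)}{2(1-q^2)(1+zq)+4q/z}\,.
\]
The expansion $q=1-\frac1{2z}+\frac3{8z^2}+O(z^{-3})$ \cite[\S10.40]{dlmf} yields
\[
\ell_{\rm t}=4\pi z+O(1/z)\,,\qquad\ell_{\rm n}=3\pi z+\tfrac32\pi+O(1/z)\,.
\]
Thus $\ol{\mc L}_\epsilon^{\,-1}=\ol\bB\Lambda+\ol{\mc R}$, where $\ol{\mc R}$ is a constant
matrix plus a multiplier mapping $H^1(\T)$ to $H^2(\T)\subset C^1$. In particular,
$\ol{\mc R}$ is bounded on $C^1$. The Fredholm alternative on functions of mean zero shows that
$\ol{\mc L}_\epsilon\Pi:C^{0,\alpha}\to C^{1,\alpha}$ is bounded.

Since $\Phi\ol\bB=\bB\Phi$, the decomposition \eqref{eq:decomp} gives
\[
\mc R_{\rm d}\bv=\mc R\bv-\bB\Phi\big([H,\Phi\tp]\bv_s+H(\Phi_s\tp\bv)\big)
-\Phi\,\ol{\mc R}\,\Phi\tp\bv\,.
\]
The claims for $\mc R_{\rm d}$ follow from Theorem \ref{thm:decomp} and \eqref{eq:comm}. Next,
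let $\bv_0=\Phi\ol{\mc L}_\epsilon\Pi\Phi\tp\bff$. Then
$\mc N_\epsilon\bv_0=\bff-\Phi\int_\T\Phi\tp\bff+\mc R_{\rm d}\bv_0$, so
\[
\mc R_{\rm n}\bff=\mc L_\epsilon\Big[\Phi\int_\T\Phi\tp\bff\,ds-\mc R_{\rm d}\bv_0\Big]\,.
\]
The claims for $\mc R_{\rm n}$ follow from Theorem \ref{thm:decomp} with $\mu=\gamma$.
\hfill\qedsymbol

\begin{thebibliography}{99}
\bibitem{alazard} T.~Alazard, N.~Burq, and C.~Zuily. On the Cauchy problem for gravity water
waves. \emph{Invent. Math.}, 198:71--163, 2014.
\bibitem{rods} D.~Albritton and L.~Ohm. Rods in flows: the PDE theory of immersed elastic
filaments. arXiv:2503.14440, 2025.
\bibitem{bahouri} H.~Bahouri, J.-Y. Chemin, and R.~Danchin. \emph{Fourier Analysis and
Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{choi} J.~Choi and H.~Dong. Gradient estimates for Stokes systems in domains.
\emph{Dyn. Partial Differ. Equ.}, 16, 2019. arXiv:1805.02506.
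\bibitem{galdi} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations: Steady-State Problems}. Springer, second edition, 2011.
\bibitem{giaquinta} M.~Giaquinta and G.~Modica. Non linear systems of the type of the
stationary Navier--Stokes system. \emph{J. Reine Angew. Math.}, 330:173--214, 1982.
\bibitem{gotz} T.~G\"otz. \emph{Interactions of Fibers and Flow: Asymptotics, Theory and
Numerics}. PhD thesis, Universit\"at Kaiserslautern, 2000.
\bibitem{langlois} W.~E. Langlois and M.~O. Deville. \emph{Slow Viscous Flow}. Springer, second
edition, 2014.
\bibitem{lannes} D.~Lannes. Well-posedness of the water-waves equations. \emph{J. Amer. Math.
Soc.}, 18:605--654, 2005.
\bibitem{inverse} Y.~Mori and L.~Ohm. Accuracy of slender body theory in approximating force
exerted by thin fiber on viscous fluid. \emph{Stud. Appl. Math.}, 147, 2021. arXiv:2008.06829.
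\bibitem{swimming} Y.~Mori and L.~Ohm. Well-posedness and applications of classical
elastohydrodynamics for a swimming filament. \emph{Nonlinearity}, 36:1799--1839, 2023.
\bibitem{closed_loop} Y.~Mori, L.~Ohm, and D.~Spirn. Theoretical justification and error
analysis for slender body theory. \emph{Comm. Pure Appl. Math.}, 73:1245--1314, 2020.
\bibitem{peskin} Y.~Mori, A.~Rodenberg, and D.~Spirn. Well-posedness and global behavior of the
Peskin problem of an immersed elastic filament in Stokes flow. \emph{Comm. Pure Appl. Math.},
72:887--980, 2019.
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov/}.
\bibitem{laplace} L.~Ohm. On an angle-averaged Neumann-to-Dirichlet map for thin filaments.
arXiv:2308.06592, 2023.
\bibitem{ohm} L.~Ohm. A free boundary problem for an immersed filament in 3D Stokes flow.
arXiv:2404.04737, 2024.
\bibitem{inextensible} L.~Ohm. The slender body free boundary problem. arXiv:2509.16800, 2025.
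\bibitem{model} L.~Ohm. A nonlocal curve evolution for an immersed elastic filament: global
existence and convergence to resistive force theory. arXiv:2604.09496, 2026.
\bibitem{zygmund} A.~Zygmund. \emph{Trigonometric Series}, volume I. Cambridge University
Press, second edition, 1959.
\end{thebibliography}

\end{document}
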